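# A Data-Rate Theorem for Vector Linear Systems and Channels with Regime Switching

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a linear plant can be stabilized in the $p$-th moment through a finite-rate channel, when a finite Markov chain drives both the plant and the rate. In dimension $n$, the necessary and sufficient condition consists of $n$ strict inequalities, one for each exterior power of the transition matrix. The plant matrices need not commute, the state may be partially observed, and the disturbances may be unbounded. For a time-invariant plant, this closes the gap between the known necessary and sufficient conditions for vector systems over i.i.d. and Markov channels. For a constant rate, it extends the scalar theorem for Markov jump systems to every dimension. A mean-square version holds for Gaussian fading channels. The proof normalizes the estimation error by the square root of an adapted positive definite matrix.

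## 1. Introduction

On a probability space $(\Omega,\mathcal F,\mathbb P)$, take an irreducible Markov chain $\alpha=(\alpha_t)_{t\ge0}$ with state space $\mathcal M=\{1,\dots,m_0\}$, transition matrix $\Pi=(\pi_{\imath\jmath})$ and any initial law. It drives the $n$-dimensional plant

$$X_{t+1}=A(\alpha_t)X_t+B(\alpha_t)u_t+w_t,\qquad Y_t=C(\alpha_t)X_t+v_t. \tag{1.1}$$

A coder observes $Y$. At time $t$ it sends the controller one symbol

$$c_t\in\{0,1,\dots,M(\alpha_t)-1\}, \tag{1.2}$$

where $M:\mathcal M\to\{1,2,\dots\}$. The rate in regime $\imath$ is thus $\log_2M(\imath)$ bits, and $M(\imath)=1$ describes a lost packet. Both ends observe the chain causally. Given $p>0$, we ask whether they can keep $\mathbb E|X_t|^p$ bounded. We call this the *data-rate problem*, or Problem (DR)$_p$.

Without switching, the answer is the data-rate theorem: the rate must exceed the sum of the logarithms of the moduli of the unstable eigenvalues. See Wong–Brockett [19], Tatikonda–Mitter [17] and, for unbounded noise, Nair–Evans [14]. With switching, scalar plants are well understood. Nair–Dey–Evans [13] treated scalar Markov jump plants, and Martins–Dahleh–Elia [9] treated i.i.d. rates.

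For time-invariant plants with unbounded noise, Minero–Franceschetti–Dey–Nair [12] studied i.i.d. rates, You–Xie [22] Markov packet losses, and Minero–Coviello–Franceschetti [11] general Markov rates. Each of these three papers settles the scalar case. For vector plants they obtain necessary conditions from invariant subspaces and sufficient conditions from dividing the rate among the modes, and the two agree only in special cases. A similar gap appears for Gaussian fading channels in dimension greater than two [20, 21]. Sahai–Mitter [15] characterize moment stabilization operationally, through anytime codes. For arbitrarily switched vector plants, Berger–Jungers [1] express the worst-case rate through exterior powers. To our knowledge, the exact moment criterion for vector plants has remained open even when only the channel, or only the plant, switches at random.

One step of our proof parallels an idea of Mei–Wei–Yong [10] from linear-quadratic control. A switching system can be stable although some of its regimes are not. They change variables by the square root of a regime-dependent positive definite matrix, after which every regime is dissipative, and use this to solve backward equations on an infinite horizon. We make a similar change of variables in the estimation error. Here the matrix has to be a process, steered by the way the bits are spent.

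The contributions are as follows.

(i) Theorem 4.1 solves Problem (DR)$_p$ for all $n$ and $p$, including the boundary case, with the plant and channel switching together.

(ii) Advance knowledge of the chain does not enlarge the stabilizable region. The converse lets both ends see the whole path of $\alpha$, while our scheme is causal. The main new step is Lemma 4.2: measured in a Schatten quasi-norm of small order, spending all bits on the longest axis of the uncertainty ellipsoid is good enough for whichever matrix comes next.

(iii) The criterion reduces to finitely many spectral radii for time-invariant plants, for simultaneously triangular plants, and for all planar plants when $p=2$.

(iv) The same criterion governs mean-square stabilization over Gaussian Markov fading channels.

Several ingredients are borrowed. The entropy-power converse goes back to [14] and zooming out to Brockett–Liberzon [2]; see also [7] for heavy-tailed noise. Ling–Lemmon [8] assign bits to the longest side of a box for time-invariant plants. Smooth substitutes for the longest queue are familiar in scheduling [18].

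Section 2 fixes the hypotheses and tools, and Section 3 treats stability on average. The main theorem is stated and proved in Section 4. Section 5 gives explicit criteria, Section 6 treats Gaussian channels, and Section 7 concludes.

## 2. Preliminaries

We write $\|\cdot\|$ for the operator norm and $\varrho(\cdot)$ for the spectral radius. The letter $K$ denotes finite constants independent of time. Expectation for the chain started at $\imath$ is $\mathbb E_\imath$, and conditional expectation given the whole path of $\alpha$ is $\mathbb E^\alpha$. Fix $p\in(0,\infty)$.

**(A1)** The chain $\alpha$ and the vectors $X_0,w_0,v_0,w_1,v_1,\dots$ are mutually independent, and for some $q>p$,
$$\mathbb E|X_0|^q+\sup_t\mathbb E\big(|w_t|^q+|v_t|^q\big)<\infty .$$

**(A2)** Each $w_t$ has a density, and the differential entropies satisfy $\inf_t h(w_t)>-\infty$.

Let $\mathcal F_t$ be generated by $\alpha_0,\dots,\alpha_t$, $X_0$ and all the noises. By (A1), $\alpha$ is Markov with respect to $(\mathcal F_t)$.

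A *coder–controller* consists of Borel maps giving $c_t$ as a function of $(\alpha_s,Y_s)_{s\le t}$, subject to (1.2), and $u_t$ as a function of $(\alpha_s,c_s)_{s\le t}$. In particular, the coder can compute everything that the controller computes.

**Problem (DR)$_p$.** Find a coder–controller for which $\sup_t\mathbb E|X_t|^p<\infty$.

### 2.1 Singular Values

Let $\sigma_1(F)\ge\dots\ge\sigma_n(F)$ be the singular values of $F$, and put
$$|F|_\beta=\Big(\sum_{i=1}^n\sigma_i(F)^\beta\Big)^{1/\beta},\qquad 0<\beta\le1 .$$
Clearly $\|F\|\le|F|_\beta$. We use Horn's inequalities [6, Section 3.3]:

$$\prod_{i\le k}\sigma_i(FG)\le\prod_{i\le k}\sigma_i(F)\sigma_i(G),\qquad |FG|_\beta^\beta\le\sum_{i=1}^n\sigma_i(F)^\beta\sigma_i(G)^\beta . \tag{2.1}$$

For $s\le t$ define
$$\Phi(t,s)=A(\alpha_{t-1})\cdots A(\alpha_s),\qquad N(t,s)=M(\alpha_{t-1})\cdots M(\alpha_s),$$
with empty products equal to $I$ and $1$. For $k=1,\dots,n$ set

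$$\xi_k(t,s)=\left(\frac{\sigma_1(\Phi(t,s))\cdots\sigma_k(\Phi(t,s))}{N(t,s)}\right)^{1/k}. \tag{2.2}$$

This compares the growth of $k$-dimensional volume with the number of available messages.

### 2.2 Entropy Power

For an $\mathbb R^k$-valued $Z$ with finite $p$-th moment, let $\mathcal N(Z|U)=\exp\big(\frac2k h(Z|U)\big)$. We need two classical facts [4]. The first is

$$\mathcal N(Z|U)\le\mathcal N(Z)\le K_{k,p}\big(\mathbb E|Z|^p\big)^{2/p}. \tag{2.3}$$

For the second, let $Z'$ have finite $p$-th moment and be independent of $(Z,U)$. If $h(Z|U)$ and $h(Z')$ are finite, then

$$\mathcal N(Z+Z'|U)\ge\mathcal N(Z|U)+\mathcal N(Z'). \tag{2.4}$$

This is the Shannon–Stam inequality for each value of $U$, followed by Jensen's inequality for the convex function $x\mapsto\log(e^x+c)$.

## 3. Stability and Stabilizability

**Definition 3.1.** A *gain* is a family $g(t,s)=g_{t-s}(\alpha_s,\dots,\alpha_{t-1})\ge0$ such that $g(s,s)=1$ and $g(t,r)\le g(t,s)g(s,r)$ for $r\le s\le t$. Its *rate* is
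$$\rho(g)=\lim_{T\to\infty}a_T^{1/T},\qquad a_T=\max_\imath\mathbb E_\imath\, g(T,0)^p .$$

The Markov property gives $a_{T+T'}\le a_Ta_{T'}$, so the limit exists and equals $\inf_Ta_T^{1/T}$. By (2.1), each $\xi_k$ is a gain. We write

$$\rho_k=\rho(\xi_k)=\lim_{T\to\infty}\Big(\max_\imath\mathbb E_\imath\,\xi_k(T,0)^p\Big)^{1/T}. \tag{3.1}$$

The next result is the counterpart, for gains, of the equivalence between exponential stability and integrability in [10]. It will decide the boundary case.

**Proposition 3.2.** *For a gain $g$, the following are equivalent:*

(i) $\rho(g)<1$;

(ii) $a_T\to0$;

(iii) $\displaystyle\sup_t\mathbb E\Big(\sum_{s=1}^t g(t,s)^2\Big)^{p/2}<\infty$.

*Proof.* Submultiplicativity gives (i) ⇔ (ii). Under (i), $\mathbb E\,g(t,s)^p$ decays geometrically in $t-s$. Then (iii) follows from subadditivity of $x^{p/2}$ if $p\le2$, and from Minkowski's inequality if $p>2$.

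Assume (iii), with bound $K$, and put
$$\varphi_\ell(\imath)=\mathbb E_\imath\Big(\sum_{s=0}^{\ell-1}g(\ell,s)^2\Big)^{p/2}.$$
Then $\sum_\imath\mathbb P(\alpha_{t-\ell}=\imath)\varphi_\ell(\imath)\le K$ for $t>\ell$. Cesàro averaging in $t$ gives $\sum_\imath\mu_\imath\varphi_\ell(\imath)\le K$, where $\mu$ is the stationary law. For the two-sided stationary chain, monotone convergence yields
$$\mathbb E_\mu\Big(\sum_{r\ge1}g(0,-r)^2\Big)^{p/2}\le K .$$
Hence $g(0,-r)^p$ tends to zero almost surely and has an integrable majorant. Therefore $\sum_\imath\mu_\imath\mathbb E_\imath\, g(r,0)^p\to0$. Every $\mu_\imath$ is positive, so (ii) holds. ∎

Call $F:\mathcal M\to\mathbb R^{n\times n}$ *$L^p$-stable* if the gain $\|F(\alpha_{t-1})\cdots F(\alpha_s)\|$ has rate less than one.

**Proposition 3.3.** *Let $F$ be $L^p$-stable.*

(i) *$F$ is $L^{p'}$-stable for all $p'>p$ close enough to $p$.*

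(ii) *Suppose $\zeta_{t+1}=F(\alpha_t)\zeta_t+f_t$, where $\zeta$ is $(\mathcal F_t)$-adapted, $\zeta_0\in L^p$ and $(f_t)$ is bounded in $L^p$. Then $(\zeta_t)$ is bounded in $L^p$.*

*Proof.* Choose $T$ with $a_T\le2^{-p-1}$. Since $a_T$ is continuous in $p$, (i) follows. Next,
$$|\zeta_{t+T}|\le g(t+T,t)|\zeta_t|+K\sum_{s=t}^{t+T-1}|f_s| .$$
Conditioning on $\mathcal F_t$ gives $\mathbb E|\zeta_{t+T}|^p\le\frac12\mathbb E|\zeta_t|^p+K$, which proves (ii). ∎

The last hypothesis concerns the plant without its channel.

**(A3)** There are matrix-valued maps $\Theta$ and $L$ on $\mathcal M$ such that $A+B\Theta$ and $A-LC$ are $L^p$-stable.

For $p=2$ this is mean-square stabilizability and detectability [3]. For constant $(A,B,C)$, ordinary stabilizability and detectability imply it for every $p$.

## 4. The Data-Rate Theorem

**Theorem 4.1.** *Let (A1)–(A3) hold. Problem* (DR)$_p$ *is solvable if and only if*

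$$\rho_k<1\qquad\text{for all }k=1,\dots,n. \tag{4.1}$$

*More precisely:*

(i) *Under (A1) and (A2), condition (4.1) is necessary, even if both ends know the whole path of $\alpha$ in advance.*

(ii) *Under (A1) and (A3), condition (4.1) is sufficient.*

Subsection 4.1 proves (i). The remaining three subsections prove (ii).

### 4.1 Conditioning on the Chain

Suppose $\sup_t\mathbb E|X_t|^p<\infty$. Fix a path of $\alpha$ along which every $\mathbb E^\alpha|X_t|^p$ is finite; almost every path qualifies. All entropies in this subsection are computed for this path. By (A1), the noises keep their laws and their independence.

Fix $t\ge1$ and a set $J\subset\{1,\dots,n\}$ with $k$ elements. Let $Q$ be the $k\times n$ matrix that selects the coordinates in $J$. For $s\le t$ put
$$Q_s=Q\Phi(t,s),\qquad D_s^J=\det(Q_sQ_s^\top),\qquad Z_s=Q_sX_s .$$
Since $Q_s=Q_{s+1}A(\alpha_s)$,

$$Z_{s+1}=Z_s+Q_{s+1}B(\alpha_s)u_s+Q_{s+1}w_s . \tag{4.2}$$

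The rank of $Q_s$ is nondecreasing in $s$ and equals $k$ at $s=t$. Let $s_0$ be the first $s\ge1$ at which it equals $k$.

For $s\ge s_0$, write $Q_s=(Q_sQ_s^\top)^{1/2}O$, where $O$ has orthonormal rows. Complete $O$ by rows $O'$ to an orthogonal matrix. Then
$$h(Ow_{s-1})\ge h(w_{s-1})-h(O'w_{s-1}),$$
where the last term is absent if $k=n$. By (A1), (A2) and (2.3), the right side is bounded below. Thus

$$\mathcal N(Q_sw_{s-1})\ge c\,(D_s^J)^{1/k}, \tag{4.3}$$

with $c>0$ independent of $s$, $t$ and the path.

Set $\mathcal N_s=\mathcal N(Z_s|c_0,\dots,c_{s-1})$. The control $u_s$ is determined by $c_0,\dots,c_s$, and $w_s$ is independent of $(Z_s,c_0,\dots,c_s)$. Conditioning additionally on $Z_{s_0-1}$ therefore gives $\mathcal N_{s_0}\ge c(D^J_{s_0})^{1/k}$. The symbol $c_s$ takes at most $M(\alpha_s)$ values, so

$$h(Z_s|c_0,\dots,c_s)\ge h(Z_s|c_0,\dots,c_{s-1})-\log M(\alpha_s). \tag{4.4}$$

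Combining (2.4) with (4.2)–(4.4), we get
$$\mathcal N_{s+1}\ge M(\alpha_s)^{-2/k}\mathcal N_s+c\,(D^J_{s+1})^{1/k},\qquad s_0\le s<t .$$
Iterate this and apply (2.3) to $Z_t=QX_t$. The terms with $s<s_0$ vanish, so
$$c\sum_{s=1}^t\frac{(D_s^J)^{1/k}}{N(t,s)^{2/k}}\le\mathcal N_t\le K\big(\mathbb E^\alpha|X_t|^p\big)^{2/p}.$$

The numbers $D_s^J$ are the principal $k\times k$ minors of $\Phi(t,s)\Phi(t,s)^\top$. Their sum over $J$ is the $k$-th elementary symmetric function of its eigenvalues, which is at least $\prod_{i\le k}\sigma_i(\Phi(t,s))^2$. Summing over $J$ and using subadditivity of $x^{1/k}$ gives
$$\Big(\sum_{s=1}^t\xi_k(t,s)^2\Big)^{p/2}\le K\,\mathbb E^\alpha|X_t|^p .$$
Take expectations. Proposition 3.2 yields $\rho_k<1$, which proves Theorem 4.1(i). ∎

### 4.2 Shortening the Longest Axis

For a matrix $\Phi$ and a real number $N\ge1$, put
$$\xi(\Phi,N)=\max_{1\le k\le n}\big(\sigma_1(\Phi)\cdots\sigma_k(\Phi)/N\big)^{1/k}.$$
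For integer $N$ this is, up to constants, the least radius of $N$ balls that cover the image of the unit ball under $\Phi$ [5]. A causal coder cannot use such a covering, because $\Phi$ is known only after the symbols have been sent. The following lemma removes this obstacle.

Let $S$ be symmetric positive definite, and let $\nu$ be a unit eigenvector for its largest eigenvalue. Define
$$S^{[N]}=S\big(I-(1-N^{-1})\nu\nu^\top\big).$$
This divides the largest eigenvalue by $N$ and leaves the others unchanged. The direction $\nu$ depends on neither $\Phi$ nor $N$.

**Lemma 4.2.** *Given $\Phi$, $N\ge1$ and $\varepsilon>0$, there is $\beta_0\in(0,1]$ such that*
$$\big|\Phi S^{[N]}\big|_\beta\le\big(\xi(\Phi,N)+\varepsilon\big)\,|S|_\beta$$
*for all $\beta\in(0,\beta_0]$ and all symmetric positive definite $S$.*

*Proof.* Put $b_i=\sigma_i(\Phi)+\delta$, with $\delta>0$ so small that
$$\bar\xi:=\max_k(b_1\cdots b_k/N)^{1/k}<\xi(\Phi,N)+\varepsilon .$$
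Let $\omega_i=\sigma_i(S)^\beta/|S|_\beta^\beta$ and $\omega_{n+1}=0$. These weights are nonincreasing and sum to one.

The singular values of $S^{[N]}$ are $\sigma_1(S)/N,\sigma_2(S),\dots,\sigma_n(S)$, in some order. By (2.1), there is a permutation $\tau$ such that
$$\frac{|\Phi S^{[N]}|_\beta^\beta}{|S|_\beta^\beta}\le\sum_i\omega_ie^{\beta y_i},\qquad y_1=\log\frac{b_{\tau(1)}}N,\quad y_i=\log b_{\tau(i)}\ \ (i\ge2).$$
The $y_i$ lie in an interval of length $\Delta=\log(Nb_1/b_n)$, which does not depend on $S$ or $\beta$. Hoeffding's lemma gives
$$\sum_i\omega_ie^{\beta y_i}\le\exp\Big(\beta\sum_i\omega_iy_i+\frac{\beta^2\Delta^2}8\Big).$$
By the rearrangement inequality and summation by parts,
$$\sum_i\omega_iy_i\le\sum_i\omega_i\log b_i-\omega_1\log N=\sum_{k=1}^nk(\omega_k-\omega_{k+1})\cdot\frac1k\log\frac{b_1\cdots b_k}N .$$
The coefficients $k(\omega_k-\omega_{k+1})$ are nonnegative and sum to one. The right side is therefore at most $\log\bar\xi$. Hence
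$$|\Phi S^{[N]}|_\beta\le\bar\xi\,e^{\beta\Delta^2/8}|S|_\beta,$$
and the claim follows for small $\beta$. ∎

### 4.3 Construction of the Coder–Controller

Assume (A1), (A3) and (4.1).

*Step 1: Constants.* By Proposition 3.3(i), we may decrease $q>p$ so that $A-LC$ is $L^q$-stable. By Proposition 3.2, we can choose a block length $T$, and then $\varepsilon\in(0,1]$, such that

$$\max_\imath\mathbb E_\imath\Big[28^p\big(\max_k\xi_k(T,0)+\varepsilon\big)^p\Big]\le\frac12 . \tag{4.5}$$

Write
$$t_j=jT,\qquad\Phi_j=\Phi(t_{j+1},t_j),\qquad N_j=N(t_{j+1},t_j),\qquad x_j=\xi(\Phi_j,N_j)+\varepsilon .$$
The pairs $(\Phi_j,N_j)$ range over one finite set. Fix $\beta\in(0,1]$ so that Lemma 4.2 applies to all of them, and fix $a\ge1$ with $\|\Phi_j\|\le a$. Finally, put
$$\gamma=\frac qp>1,\qquad\Lambda=\Big(\frac a\varepsilon\Big)^{1/(\gamma-1)},\qquad\eta=\varepsilon\Big(\frac{2^\beta-1}n\Big)^{1/\beta},\qquad\kappa=\frac{2a\Lambda}\eta .$$

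*Step 2: Reduction to an error recursion.* We suppress the argument $\alpha_t$. The coder runs the observer
$$\tilde X_{t+1}=A\tilde X_t+Bu_t+f_t,\qquad f_t=L(Y_t-C\tilde X_t),\qquad\tilde X_0=0 .$$
The difference $\zeta=X-\tilde X$ solves $\zeta_{t+1}=(A-LC)\zeta_t+w_t-Lv_t$, whatever the control. By Proposition 3.3 with exponent $q$, both $\zeta_t$ and $f_t=L(C\zeta_t+v_t)$ are bounded in $L^q$.

The controller applies $u_t=\Theta\hat X_t$, where $\hat X_0=0$ and $\hat X_{t+1}=A\hat X_t+Bu_t$. At the last step of block $j$ it adds a correction $\Phi_j\hat e_j$ to this update, with $\hat e_j$ specified below. The error $e_j=\tilde X_{t_j}-\hat X_{t_j}$ then satisfies

$$e_{j+1}=\Phi_j(e_j-\hat e_j)+W_j,\qquad e_0=0. \tag{4.6}$$

Here $W_j=\sum_{t=t_j}^{t_{j+1}-1}\Phi(t_{j+1},t+1)f_t$ is bounded in $L^q$.

It suffices to achieve

$$\sup_j\mathbb E|e_j|^p<\infty . \tag{4.7}$$

Indeed, the blocks have fixed length, so (4.7) makes $\tilde X_t-\hat X_t$, and hence $X_t-\hat X_t$, bounded in $L^p$. Proposition 3.3 then applies to
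$$X_{t+1}=(A+B\Theta)X_t-B\Theta(X_t-\hat X_t)+w_t .$$

*Step 3: Normalization and coding.* Both ends keep a symmetric positive definite matrix $S_j$, starting from $S_0=I$. Let $\nu_j$ be a unit eigenvector for its largest eigenvalue, chosen by a fixed rule. The coder forms
$$z_j=S_j^{-1}e_j,\qquad\theta_j=\begin{cases}(4+\langle\nu_j,z_j\rangle)/6,&|z_j|\le1,\\0,&|z_j|>1.\end{cases}$$
During the block it sends the digits of $\theta_j$. Starting from $\vartheta=\theta_j$, at time $t$ it sends $c_t=\lfloor M(\alpha_t)\vartheta\rfloor$ and replaces $\vartheta$ by $M(\alpha_t)\vartheta-c_t\in[0,1)$. This rule is causal and obeys (1.2).

At the end of the block the controller knows
$$d_j:=\sum_{t=t_j}^{t_{j+1}-1}c_tN(t_{j+1},t+1)=\lfloor N_j\theta_j\rfloor .$$
If $|z_j|\le1$, then $\theta_j\in[\frac12,\frac56]$. So when $N_j\ge2$, we have $d_j=0$ exactly when $|z_j|>1$. The controller can thus distinguish the following cases, which define $\hat e_j$ and a matrix $G_j$.

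| Case | Condition | $\hat e_j$ | $G_j$ |
|---|---|---|---|
| (a) silence | $N_j=1$ | $0$ | $S_j^{[N_j]}=S_j$ |
| (b) refinement | $N_j\ge2,\ d_j\ge1$ | $(6d_j/N_j-4)S_j\nu_j$ | $S_j^{[N_j]}$ |
| (c) overflow | $N_j\ge2,\ d_j=0$ | $0$ | $\Lambda S_j$ |

Both ends then set

$$H_j=(\Phi_jG_j^2\Phi_j^\top)^{1/2},\qquad\tilde S_{j+1}=14\big(H_j+\eta|S_j|_\beta I\big),\qquad S_{j+1}=\frac{\tilde S_{j+1}}{\min\{1,|\tilde S_{j+1}|_\beta\}} . \tag{4.8}$$

Since $\tilde S_{j+1}$ commutes with $H_j$ and dominates $14H_j$,

$$\big\|\tilde S_{j+1}^{-1}\Phi_jG_j\big\|=\big\|\tilde S_{j+1}^{-1}H_j\big\|\le\frac1{14}. \tag{4.9}$$

In the normalized coordinates, the plant thus contracts along every sequence of regimes. Its instability has been moved into the size of $S_j$.

### 4.4 A Dissipation Inequality

Define
$$\psi(r)=\begin{cases}1,&0\le r\le1,\\(\Lambda r)^\gamma,&r>1,\end{cases}\qquad\qquad V_j=|S_j|_\beta\,\psi(|z_j|).$$
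The function $\psi$ is nondecreasing and $\psi(r)\ge\max\{1,r\}$. In particular, $|e_j|\le V_j$.

**Lemma 4.3.** *Along every sample path,*

$$V_{j+1}\le\max\big\{1,\ 28x_jV_j,\ (2\Lambda\kappa|W_j|)^\gamma\big\}. \tag{4.10}$$

*Proof. Step 1: The matrices.* We have $|H_j|_\beta=|\Phi_jG_j|_\beta$. Subadditivity of $r^\beta$ and the choice of $\eta$ give
$$|\tilde S_{j+1}|_\beta^\beta\le14^\beta\Big(|\Phi_jG_j|_\beta^\beta+(2^\beta-1)\varepsilon^\beta|S_j|_\beta^\beta\Big).$$
Consequently, for any $x\ge\varepsilon$,

$$|\Phi_jG_j|_\beta\le x|S_j|_\beta\quad\Longrightarrow\quad|\tilde S_{j+1}|_\beta\le28x|S_j|_\beta . \tag{4.11}$$

In cases (a) and (b), Lemma 4.2 allows $x=x_j$. In all three cases we may take $x=a\Lambda$.

Also $\tilde S_{j+1}\ge14\eta|S_j|_\beta I$, and $S_{j+1}$ is a scalar multiple of $\tilde S_{j+1}$. Therefore

$$|S_{j+1}|_\beta\,\|S_{j+1}^{-1}\|\le\kappa,\qquad|S_{j+1}|_\beta=\max\{1,|\tilde S_{j+1}|_\beta\}. \tag{4.12}$$

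*Step 2: The update without noise.* Put $\tilde z=\tilde S_{j+1}^{-1}\Phi_j(e_j-\hat e_j)$. By (4.9),
$$2|\tilde z|\le\tfrac17\,|G_j^{-1}(e_j-\hat e_j)| .$$
We claim that

$$|\tilde S_{j+1}|_\beta\,\psi(2|\tilde z|)\le28x_jV_j . \tag{4.13}$$

In case (a), $2|\tilde z|\le|z_j|$, and (4.11) gives the claim.

In case (b), the component of $G_j^{-1}(e_j-\hat e_j)$ along $\nu_j$ is $6(N_j\theta_j-d_j)\in[0,6)$. Its orthogonal component equals that of $z_j$, so it has norm at most one. Thus $2|\tilde z|\le1$, and (4.11) again gives the claim.

In case (c), $|z_j|>1$ and $2|\tilde z|\le|z_j|/\Lambda$. Hence $\psi(2|\tilde z|)\le|z_j|^\gamma=\Lambda^{-\gamma}\psi(|z_j|)$. The left side of (4.13) is then at most
$$28a\Lambda^{1-\gamma}V_j=28\varepsilon V_j\le28x_jV_j .$$

*Step 3: The noise.* Write $S_{j+1}=\lambda\tilde S_{j+1}$ with $\lambda\ge1$. By (4.6), $z_{j+1}=\tilde z/\lambda+S_{j+1}^{-1}W_j$. At least one of the following holds.

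- $|z_{j+1}|\le1$. Then $V_{j+1}=\max\{1,|\tilde S_{j+1}|_\beta\}$, and (4.13) applies because $\psi\ge1$.
- $1<|z_{j+1}|\le2|\tilde z|/\lambda$. Then $V_{j+1}\le\lambda^{1-\gamma}|\tilde S_{j+1}|_\beta\,\psi(2|\tilde z|)$, and (4.13) applies because $\lambda^{1-\gamma}\le1$.
- $1<|z_{j+1}|\le2|S_{j+1}^{-1}W_j|$. Then (4.12) gives $V_{j+1}\le|S_{j+1}|_\beta^{1-\gamma}(2\Lambda\kappa|W_j|)^\gamma\le(2\Lambda\kappa|W_j|)^\gamma$.

This proves (4.10). ∎

*Proof of Theorem 4.1(ii).* The variable $V_j$ is $\mathcal F_{t_j}$-measurable. By (4.5) and the Markov property, $\mathbb E[(28x_j)^p|\mathcal F_{t_j}]\le\frac12$. Raising (4.10) to the power $p$ gives
$$\mathbb EV_{j+1}^p\le\tfrac12\,\mathbb EV_j^p+1+(2\Lambda\kappa)^q\,\mathbb E|W_j|^q .$$
Since $V_0=n^{1/\beta}$, the sequence $\mathbb EV_j^p$ is bounded. This proves (4.7). ∎

**Remark 4.4.** If $M$ takes only the values $1$ and $\bar M$, the coder need not know $\alpha_t$ before sending $c_t$. It repeats the next base-$\bar M$ digit until that digit is delivered or the block ends. The theorem therefore also covers packet losses reported by acknowledgments, as in [22].

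## 5. Explicit Criteria

Throughout this section (A1)–(A3) hold. For $\phi:\mathcal M\to[0,\infty)$ and $D=\operatorname{diag}(\phi(\imath))$, we have $\mathbb E_\imath\prod_{t<T}\phi(\alpha_t)=((D\Pi)^T\mathbf 1)_\imath$. Gelfand's formula gives

$$\lim_{T\to\infty}\Big(\max_\imath\mathbb E_\imath\prod_{t<T}\phi(\alpha_t)\Big)^{1/T}=\varrho(D\Pi). \tag{5.1}$$

We begin with the setting of [11, 12, 22].

**Corollary 5.1.** *Let $A$ be constant, with eigenvalues $|\lambda_1|\ge\dots\ge|\lambda_n|$ counted with algebraic multiplicity. Problem* (DR)$_p$ *is solvable if and only if*
$$|\lambda_1\cdots\lambda_k|^{p/k}\,\varrho\big(\operatorname{diag}(M(\imath)^{-p/k})\,\Pi\big)<1,\qquad k=1,\dots,n .$$
*For i.i.d. rates $R=\log_2M$, the spectral radius equals $\mathbb E\,2^{-pR/k}$.*

*Proof.* The product of the $k$ largest singular values of a matrix is the norm of its $k$-th exterior power, and $\varrho(\wedge^kA)=|\lambda_1\cdots\lambda_k|$. Apply Gelfand's formula, (5.1) and Theorem 4.1. ∎

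For $p=2$, inequalities of this form are the necessary conditions of [11, 12, 22]. What is new is their sufficiency.

**Example 5.2.** Let $p=2$, $B=C=I$ and $A=\operatorname{diag}(2,-2,1.1)$. Four-bit packets are lost independently with probability $\delta$. The conditions for $k=1,2,3$ are
$$\delta<\tfrac{63}{255},\qquad\delta<\tfrac15,\qquad\delta<0.255\ldots$$
The exact threshold is $1/5$, and the intermediate exterior power determines it. The third unstable mode does not lower it.

No fixed division of each packet among the modes reaches this threshold, even with fractional alphabet sizes. The third mode needs a factor larger than $1.1$. One of the other two modes then gets an alphabet of squared size less than $16/1.1$, which forces $\delta<29/149$.

The next statement is immediate from Theorem 4.1 and extends [13] to vector plants.

**Corollary 5.3.** *Let the rate $R=\log_2M$ be constant. Problem* (DR)$_p$ *is solvable if and only if*
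$$R>\max_{1\le k\le n}\ \frac kp\,\lim_{T\to\infty}\frac1T\log_2\max_\imath\mathbb E_\imath\big\|\wedge^k\Phi(T,0)\big\|^{p/k}.$$

When both plant and channel switch, the following formulas are available.

**Proposition 5.4.**

(i) *One always has $\rho_n=\varrho\big(\operatorname{diag}\big((|\det A(\imath)|/M(\imath))^{p/n}\big)\Pi\big)$.*

(ii) *If $p=2$, then $\rho_1$ is the spectral radius of the following operator on tuples of symmetric matrices:*
$$(\mathcal LP)(\imath)=M(\imath)^{-2}A(\imath)^\top\Big(\sum_\jmath\pi_{\imath\jmath}P(\jmath)\Big)A(\imath).$$

(iii) *Suppose all $A(\imath)$ are upper triangular in one complex basis, with diagonal entries $\lambda_l(\imath)$. Then*
$$\rho_k=\max_{|J|=k}\varrho(D_J\Pi),\qquad D_J=\operatorname{diag}\Big(\Big(M(\imath)^{-1}\prod_{l\in J}|\lambda_l(\imath)|\Big)^{p/k}\Big).$$

*Proof.* Part (i) is (5.1). For (ii), iteration gives
$$(\mathcal L^TI)(\imath)=\mathbb E_\imath\big[N(T,0)^{-2}\Phi(T,0)^\top\Phi(T,0)\big].$$
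The trace of this matrix lies between $\mathbb E_\imath\xi_1(T,0)^2$ and $n\,\mathbb E_\imath\xi_1(T,0)^2$. Since $\mathcal L$ preserves order, $\|\mathcal L^T\|=\max_\imath\|(\mathcal L^TI)(\imath)\|$, and (ii) follows.

For (iii), a fixed change of basis alters $\xi_k$ only by a bounded factor. The matrices $\wedge^kA(\imath)/M(\imath)$ are triangular of order $d=\binom nk$, with diagonal entries $M(\imath)^{-1}\prod_{l\in J}\lambda_l(\imath)$. The diagonal of their product, together with (5.1), gives the lower bound on $\rho_k$.

Each entry of a product of $T$ such matrices is a sum of at most $KT^d$ monomials. A monomial has fewer than $d$ off-diagonal factors, which separate runs taken from a single diagonal position. Let $\bar\rho>\max_J\varrho(D_J\Pi)$. By (5.1) and the Markov property, the absolute $(p/k)$-th moment of each monomial is at most $K\bar\rho^{\,T}$. Hence $\rho_k\le\bar\rho$. ∎

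Parts (i) and (ii) give a complete mean-square test for every planar system.

**Example 5.5.** Let $A$ equal $\operatorname{diag}(4,\frac14)$ or $\operatorname{diag}(\frac14,4)$, independently and with equal probabilities. Take $B=C=I$, $p=2$ and constant $M$. Both determinants equal one, and both Lyapunov exponents vanish. Nevertheless $\rho_1=257/(32M^2)$ and $\rho_2=1/M$, so the problem is solvable exactly when $M\ge3$.

## 6. Gaussian Fading Channels

We now replace (1.2) by a channel with real input $c_t$ and output
$$r_t=b(\alpha_t)c_t+\chi_t .$$
The $\chi_t$ are independent standard normal variables, independent of the data in (A1). They are included among the noises that generate $\mathcal F_t$.

The controller uses $(\alpha_s,r_s)_{s\le t}$. The coder uses $(\alpha_s,Y_s)_{s\le t}$ and, by feedback, $r_0,\dots,r_{t-1}$. We impose the power constraint $\mathbb E^\alpha c_t^2\le1$, so power cannot be shifted between fading histories. Define $N$, $\xi_k$ and $\rho_k$ as before, using
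$$M(\imath)=\sqrt{1+b(\imath)^2}.$$

**Theorem 6.1.** *Let $p=2$ and let (A1)–(A3) hold. The plant can be kept bounded in mean square over this channel if and only if $\rho_k<1$ for all $k=1,\dots,n$.*

*Proof. Necessity.* Repeat Subsection 4.1, conditioning on the outputs $r_s$ in place of the symbols. For a fixed path of the chain, $h(r_s)\le\frac12\log\big(2\pi eM(\alpha_s)^2\big)$. Also, $\chi_s$ is independent of $(Z_s,c_s,r_0,\dots,r_{s-1})$. The conditional mutual information therefore satisfies
$$I(Z_s;r_s\,|\,r_0,\dots,r_{s-1})\le h(r_s)-h(\chi_s)\le\log M(\alpha_s).$$
This replaces (4.4), which was the only use of (1.2).

*Sufficiency.* Keep Steps 1 and 2 of Subsection 4.3; Lemma 4.2 allows real $N$. We construct positive definite matrices $S_j$, depending only on $\alpha_0,\dots,\alpha_{t_j-1}$, such that $z_j=S_j^{-1}e_j$ satisfies $\mathbb E^\alpha|z_j|^2\le1$. Start from $S_0=I$, and choose $\nu_j$ as before.

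In block $j$, send $\theta_j=\langle\nu_j,z_j\rangle$ by the Schalkwijk–Kailath recursion [16]. Begin with $\vartheta=\theta_j$. At time $t$, send $c_t=\vartheta$ and replace $\vartheta$ by
$$M(\alpha_t)\Big(c_t-\frac{b(\alpha_t)r_t}{M(\alpha_t)^2}\Big)=\frac{c_t-b(\alpha_t)\chi_t}{M(\alpha_t)} .$$
This preserves $\mathbb E^\alpha\vartheta^2\le1$, so the power constraint holds. If $\vartheta_j$ is the final value, then
$$\theta_j=\hat\theta_j+\frac{\vartheta_j}{N_j},\qquad\hat\theta_j=\sum_{t=t_j}^{t_{j+1}-1}\frac{b(\alpha_t)r_t}{M(\alpha_t)^2N(t,t_j)} .$$
Put $\hat e_j=\hat\theta_jS_j\nu_j$ and $G_j=S_j^{[N_j]}$. Then
$$G_j^{-1}(e_j-\hat e_j)=\vartheta_j\nu_j+(I-\nu_j\nu_j^\top)z_j,$$
whose conditional second moment is at most $2$.

The number $\ell_j=1+2(\mathbb E^\alpha|W_j|^2)^{1/2}$ depends only on $\alpha_0,\dots,\alpha_{t_{j+1}-1}$, and $\sup_j\mathbb E\ell_j^2<\infty$. Set
$$S_{j+1}=4(\Phi_jG_j^2\Phi_j^\top)^{1/2}+\ell_jI .$$
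By (4.6) and the argument for (4.9),
$$\big(\mathbb E^\alpha|z_{j+1}|^2\big)^{1/2}\le\frac{\sqrt2}4+\frac12<1,$$
which completes the induction.

Lemma 4.2 gives $|S_{j+1}|_\beta^\beta\le(4x_j|S_j|_\beta)^\beta+n\ell_j^\beta$. Distinguishing whether the second term exceeds $2^\beta-1$ times the first, we obtain
$$|S_{j+1}|_\beta\le\max\{8x_j|S_j|_\beta,\ K\ell_j\}.$$
By (4.5), $\mathbb E|S_j|_\beta^2$ is bounded. Since $\mathbb E^\alpha|e_j|^2\le|S_j|_\beta^2$, (4.7) follows. ∎

The formulas for $\rho_k$ in Section 5 remain valid for this channel.

## 7. Concluding Remarks

Moment stabilization in a switching environment is governed by $n$ numbers, which compare the growth of $k$-dimensional volume with the information delivered. Conditioning on the chain shows that each number must be less than one. A square-root normalization and the longest-axis rule show that nothing more is needed.

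Two limitations remain. For general noncommuting plants and $1<k<n$, $\rho_k$ is given by a limit, for which we have no closed form. The inequality $\rho_k<1$, when true, is still certified by a finite computation, because the limit in (3.1) is an infimum. We have also assumed that the controller observes the regime. The case where the plant's regime must itself be sent through the channel is not covered.

## References

1. G. O. Berger and R. M. Jungers, Worst-case topological entropy and minimal data rate for state observation of switched linear systems, *Proc. HSCC*, 2020.
2. R. W. Brockett and D. Liberzon, Quantized feedback stabilization of linear systems, *IEEE Trans. Automat. Control* 45 (2000).
3. O. L. V. Costa, M. D. Fragoso and R. P. Marques, *Discrete-Time Markov Jump Linear Systems*, Springer, 2005.
4. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
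5. Y. Gordon, H. König and C. Schütt, Geometric and probabilistic estimates for entropy and approximation numbers of operators, *J. Approx. Theory* 49 (1987).
6. R. A. Horn and C. R. Johnson, *Topics in Matrix Analysis*, Cambridge University Press, 1991.
7. V. Kostina, Y. Peres, G. Ranade and M. Sellke, Exact minimum number of bits to stabilize a linear system, *IEEE Trans. Automat. Control* 67 (2022).
8. Q. Ling and M. D. Lemmon, Stability of quantized control systems under dynamic bit assignment, *IEEE Trans. Automat. Control* 50 (2005).
9. N. C. Martins, M. A. Dahleh and N. Elia, Feedback stabilization of uncertain systems in the presence of a direct link, *IEEE Trans. Automat. Control* 51 (2006).
10. H. Mei, Q. Wei and J. Yong, Linear-quadratic optimal control for mean-field stochastic differential equations in infinite-horizon with regime switching, arXiv preprint, January 2025.
11. P. Minero, L. Coviello and M. Franceschetti, Stabilization over Markov feedback channels: the general case, *IEEE Trans. Automat. Control* 58 (2013).
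12. P. Minero, M. Franceschetti, S. Dey and G. N. Nair, Data rate theorem for stabilization over time-varying feedback channels, *IEEE Trans. Automat. Control* 54 (2009).
13. G. N. Nair, S. Dey and R. J. Evans, Infimum data rates for stabilising Markov jump linear systems, *Proc. IEEE CDC*, 2003.
14. G. N. Nair and R. J. Evans, Stabilizability of stochastic linear systems with finite feedback data rates, *SIAM J. Control Optim.* 43 (2004).
15. A. Sahai and S. Mitter, The necessity and sufficiency of anytime capacity for stabilization of a linear system over a noisy communication link. Part I: *IEEE Trans. Inform. Theory* 52 (2006). Part II: arXiv preprint, 2006.
16. J. P. M. Schalkwijk and T. Kailath, A coding scheme for additive noise channels with feedback I, *IEEE Trans. Inform. Theory* 12 (1966).
17. S. Tatikonda and S. Mitter, Control under communication constraints, *IEEE Trans. Automat. Control* 49 (2004).
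18. V. J. Venkataramanan and X. Lin, On wireless scheduling algorithms for minimizing the queue-overflow probability, *IEEE/ACM Trans. Networking* 18 (2010).
19. W. S. Wong and R. W. Brockett, Systems with finite communication bandwidth constraints II, *IEEE Trans. Automat. Control* 44 (1999).
20. L. Xu, Y. Mo, L. Xie and N. Xiao, Mean square stabilization of linear discrete-time systems over power-constrained fading channels, *IEEE Trans. Automat. Control* 62 (2017).
21. L. Xu, L. Xie and N. Xiao, Mean square stabilization over Gaussian finite-state Markov channels, *IEEE Trans. Control Netw. Syst.* 5 (2018).
22. K. You and L. Xie, Minimum data rate for mean square stabilizability of linear systems with Markovian packet losses, *IEEE Trans. Automat. Control* 56 (2011).
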